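# Purifying Common Agency

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that a common agency game has an equilibrium in pure strategies whenever the agent has no private information at the time of signing and each principal can attach a separable fee to her contracts. The fee may be money or a pure nuisance to the agent. The number of principals, the compact contract spaces, the agent's hidden actions, and the externalities among principals are arbitrary. Payoffs are continuous but need not be concave, no player randomizes, and no lottery contracts are needed. The proof uses menu items that the agent never selects to do the work of mixed strategies. Applications include bilateral contracting with externalities, package auctions, and nonexclusive contracting under moral hazard. For adverse selection with finitely many types and quasi-linear payoffs, I find the exact boundary: pure equilibria exist for all payoffs if and only if the agent's beliefs about contractible signals satisfy the Crémer–McLean condition.

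## 1 Introduction

Manufacturers who share a retailer, lenders who share a borrower, and bidders who face one seller all compete by offering contracts to the same party. By the menu theorem (Peters 2001; Martimort and Stole 2002), one may assume that each principal posts a set of contracts and lets the agent choose. Applied work then looks for an equilibrium in which each principal posts a definite menu. Whether one exists has been settled only in special cases. Payoffs jump when the agent changes his choice, and they are not quasi-concave in the menu. The general existence theorems therefore let principals randomize over menus (Monteiro and Page 2008; Carmona and Fajardo 2009).

Feng (2026) reduces each principal's best response to a screening problem over the agent's indirect utility. The resulting fixed-point problem must still be solved application by application. Feng also identifies two features that resist the reduction. One is the direct dependence of a principal's payoff on her rivals' contracts. The other is the use of **strategic shields**, also called latent contracts: items that are offered only to discourage a rival's deviation.

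This paper shows that the second feature overcomes the first. The main assumption is **free disposal** of the agent's utility. Each principal can make any contract less attractive, by any amount, without hurting herself or changing the agent's other incentives. A lump-sum charge does this when utility is quasi-linear. Paperwork or another separable nuisance does it for any preferences.

**Theorem 1** states that, under free disposal and symmetric information at signing, every continuous common agency game on compact spaces has an equilibrium in which all principals and the agent play pure strategies. This holds even when the principals' payoffs are those of matching pennies.

The proof first moves all randomization from the principals to the agent. In a finite game, fees can be adjusted until the agent's random tie-breaking plays the part that mixing plays in Nash's theorem. This gives an equilibrium with pure menus in which the agent obeys Luce's choice axiom (Proposition 1). The proof then removes the agent's randomization by applying that result to fictitious principals whose risk aversion tends to infinity. Such a principal values a lottery at its worst realization. Hence one realization of the equilibrium lottery is acceptable to all principals, while every deviation has some realization that deters it.

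The theorem gives pure equilibria in the bidding games of the vertical-contracting literature and in package auctions, whatever the externalities (Section 4). It also applies to nonexclusive contracting under moral hazard (Section 5), and to screening when contracts are signed before the agent learns his type (Section 6.1).

When the agent knows his type before signing, no unconditional result is possible. **Theorem 2** identifies the information structures for which existence survives. With finitely many types and quasi-linear payoffs, pure equilibria exist for all payoffs exactly when no type's belief about contractible signals is a mixture of the other types' beliefs.

**Related literature.** The closest general result is Carmona and Fajardo (2009), who build on Simon and Zame (1990). As in their work, the agent's tie-breaking is part of the equilibrium here. They allow adverse selection and need no fees, but their principals randomize.

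The pure-strategy results I know of rely on additional structure. Truthful equilibria (Bernheim and Whinston 1986a; Dixit, Grossman and Helpman 1997; Chiesa and Denicolò 2009) are built for settings where each principal contracts on everything she cares about. Boultzis (2020) extends them to certain externalities under monotonicity conditions. Peters (2003) works under a no-externalities assumption. Under moral hazard, Bernheim and Whinston (1986b), Fraysse (1993), and Martimort and Stole (2012) treat intrinsic games in which only the sum of the incentive schemes matters to the agent. Those results allow wealth effects without a separable fee, so Theorem 1 does not contain them. Bernheim and Whinston (1998), Segal and Whinston (2003), Martimort and Stole (2003), and Gerratana (2007) analyze equilibria with direct externalities, and Funk (1996) studies pure equilibria of single-object auctions with externalities. To my knowledge, no earlier theorem gives pure-strategy existence for arbitrary contracts and externalities, even with quasi-linear payoffs.

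Several tools are borrowed. Shields go back to Hellwig (1983). Lemma 1 is the standard adversarial tie-breaking argument, written with Feng's indirect utility. The fixed-point map is modeled on the constant-markup property of logit pricing (see Nocke and Schutz 2018), and its limit is a conditional probability system in the sense of Myerson (1986). The two-principal case was suggested by duality for mean-payoff games (Akian, Gaubert and Guterman 2012) and by Gurvich's (1975) theorem on tight game forms, although neither is used. Theorem 2 combines Theorem 1 with the side bets of Crémer and McLean (1988) and Riordan and Sappington (1988). Its converse adapts Varian's (1980) model of captive customers.

Section 2 sets up the model and Section 3 presents the existence theorem. Sections 4 and 5 contain applications, Section 6 introduces private information, and Section 7 concludes. Proofs are in the Appendix.

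## 2 Setup

There are $n$ principals and one agent. Principal $i$ has a compact metric space $X_i$ of contractual **terms**, with an isolated point $0$ that stands for no contract. Her **contracts** are the null contract $\underline o_i=(0,0)$ and the pairs $o_i=(x_i,f_i)$ with $x_i\ne0$ and a fee $f_i\ge 0$. Let $X=\prod_iX_i$.

The agent also takes a noncontractible action $a\in A(x)$. The sets $A(x)$ are nonempty compact subsets of a compact metric space $A$, and they vary continuously with $x\in X$ in the Hausdorff metric. An **outcome** $z=(x,f,a)$ lists one contract per principal and a feasible action. The agent's utility is
$$U(z)=V(x,a)-\sum_{i=1}^n f_i,$$
where $V$ is continuous. Write $\Delta=\max V-\min V$.

Principal $i$ has a continuous utility $u_i(z)$, which may depend on the entire outcome. I maintain one further assumption:
$$u_i(x,f,a)\text{ is nondecreasing in }f_i. \tag{FD}$$
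If the fee is money, $u_i$ increases in it. If it is a nuisance, $u_i$ is constant in it. Any payment that affects the agent's incentives is part of the terms $x_i$.

The timing is as follows:

- The principals simultaneously post **menus**. A menu $M_i$ is a compact set of contracts that contains $\underline o_i$.
- The agent sees all menus, picks one contract from each, and takes an action.

Thus the agent can reject any subset of principals. Section 3.3 considers other participation rules. Let $B(M)$ be the set of outcomes that maximize $U$ at the menu profile $M$. A strategy $\sigma$ for the agent assigns a distribution over outcomes to each profile.

**Definition 1.** A pair $(M,\sigma)$ is a **pure-menu perfect Bayesian equilibrium (PBE)** if:

1. $\sigma(M')$ is supported on $B(M')$ for every profile $M'$;
2. $\mathbb E_{\sigma(M)}[u_i]\ge \mathbb E_{\sigma(M_i',M_{-i})}[u_i]$ for every $i$ and every menu $M_i'$.

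It is a **pure PBE** if, in addition, $\sigma(M')$ is degenerate for every $M'$.

The agent strategies constructed below can be taken Borel, by the measurable maximum theorem. Mixed deviations are then unprofitable as well.

## 3 Existence in Pure Strategies

Following Feng (2026), I summarize the rivals' menus by an indirect utility. With externalities, one must also record how that utility is attained.

**Definition 2.** The **indirect utility** $v_i(o_i\mid M_{-i})$ is the maximum of $U$ over outcomes that combine $o_i$ with contracts from $M_{-i}$ and a feasible action. The maximizing outcomes are the **responses** to $o_i$. They form the set $R_i(o_i\mid M_{-i})$.

Changing the fee in $o_i$ shifts $v_i$ one for one. It leaves the responses unchanged, apart from that fee.

### 3.1 Constructing PBE

**Step 1: From menus to single contracts.** Given a profile $M$ and an outcome $z^*$, call a contract $o_i$ **deterred** if some $z\in R_i(o_i\mid M_{-i})$ satisfies $u_i(z)\le u_i(z^*)$.

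**Lemma 1.** *Let $z^*\in B(M)$. There is a pure PBE with menus $M$ and outcome $z^*$ if and only if, for each $i$, the null contract is deterred, and so is every contract $o_i$ with $v_i(o_i\mid M_{-i})>v_i(\underline o_i\mid M_{-i})$.*

The difficulty is to meet these conditions simultaneously. One principal's menu must help deter all of her rivals, using only responses that are optimal for the agent, and without drawing him away from $z^*$.

**Step 2: Letting the agent randomize.** A strategy $\sigma$ satisfies **Luce's (1959) choice axiom** if the following holds whenever $M_i'\subseteq M_i''$ for all $i$. If $\sigma(M'')$ gives positive probability to the outcomes feasible at $M'$, then $\sigma(M')$ equals $\sigma(M'')$ conditioned on those outcomes. This is condition (IIA-2) in Feng (2026).

**Proposition 1.** *Let $X$ and $A$ be finite, and fix $F\ge\Delta+1$. There are fee schedules $f_i:X_i\to[0,F]$, with $f_i(0)=0$, whose graphs are the menus of a pure-menu PBE satisfying Luce's choice axiom. Writing $\pi_i$ for principal $i$'s equilibrium payoff, the following hold for every $i$:*

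*(a) The agent's equilibrium utility equals $v_i(\underline o_i\mid M_{-i})$.*

*(b) For each $y\in X_i$ there is a distribution on $R_i((y,f_i(y))\mid M_{-i})$ under which $u_i$ has mean $h_i(y)$, where $h_i(0)\le\pi_i$ and, for $y\neq0$,*
$$f_i(y)>0\ \Rightarrow\ h_i(y)\le\pi_i,\qquad f_i(y)<F\ \Rightarrow\ h_i(y)\ge\pi_i. \tag{1}$$

A contract with fee $F$ is never chosen. By (1), every contract with an interior fee earns exactly the equilibrium payoff once the agent's response is taken into account. When $u_i=g_i(x_i)+f_i$, this says $f_i(y)=\pi_i-g_i(y)$, which is a truthful schedule in the sense of Bernheim and Whinston (1986a). Proposition 1 therefore extends truthful equilibria to arbitrary externalities. The agent uses one tie-breaking rule throughout, which makes no reference to who deviated.

**Step 3: Removing the randomization.** One cannot simply select a realization of the lottery in Proposition 1. Every realization may leave some principal below her expected payoff.

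Instead, apply the proposition to the utilities $-e^{-ku_i}$, which also satisfy (FD). Let $c_i$ be principal $i$'s certainty equivalent in the resulting equilibrium. Then
$$\mathbb E\Big[\sum_i e^{-k(u_i-c_i)}\Big]=n,$$
so a single realization gives *every* principal at least $c_i-(\log n)/k$. Meanwhile, part (b) gives each relevant deviation a response worth at most $c_i$. The gap vanishes as $k\to\infty$. Refining finite grids along the same sequence removes the finiteness assumption.

**Theorem 1.** *Every game in Section 2 has a pure PBE. Its menus $M$ and outcome $z^*$ can be chosen so that, for every $i$:*

*(i) $U(z^*)=v_i(\underline o_i\mid M_{-i})$;*

*(ii) every non-null contract of principal $i$ is either deterred or available on $M_i$ at a weakly lower fee.*

**Why is free disposal needed?** The model assumes that fees can be large, that they do not hurt the principal, and that they enter $U$ separably. None of the three can be dropped.

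**Example 1.** Let $n=2$, $X_i=\{0,1\}$, and $V=x_1+x_2$.

First let $u_1=\mathbf 1\{x_1=x_2\}$ and $u_2=1-u_1$. If fees are capped below $1$, the agent contracts with every principal who makes an offer. The game is then matching pennies and has no pure-menu PBE. Without the cap, let principal 1 offer $x_1=1$ at fee $1$, and let principal 2 offer nothing. The agent signs nothing on the path. If principal 2 induces him to sign, he also takes principal 1's shield. This is a pure PBE.

Next leave fees uncapped. Put $y_i=\min\{f_i,1\}$ if $x_i=1$, and $y_i=1$ otherwise. Let $u_2=-u_1=(y_1-y_2)^2$, which violates (FD). Each principal's menu alone determines her $y_i$, and she can choose any value in $[0,1]$. Principal 1 wants to match her rival and principal 2 wants to escape, so there is no pure-menu PBE.

Finally, give the agent an action $a\in[0,1]^2$, subtract $\sum_i(a_i-y_i)^2$ from his utility, and let $u_2=-u_1=(a_1-a_2)^2$. Now (FD) holds, but fees are not separable. The agent sets $a=y$, and existence fails as before.

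### 3.2 Properties of the Constructed PBE

Property (ii) says that no principal withholds a contract that would surely benefit her. Without externalities, this yields the familiar core property of truthful equilibria.

**Corollary 1.** *Suppose each $u_i$ depends only on principal $i$'s own contract. Then no outcome is strictly preferred to $z^*$ both by the agent and by every principal who has a non-null contract in it.*

With externalities the equilibrium need not be efficient, and a nuisance may be imposed on the path.

**Remark 1.** No general existence theorem can avoid shields. Let two sellers with costs $1$ and $2$ compete in prices for a buyer who values one unit at $3$. In a pure PBE both must make offers, since a lone seller would charge $3$ and be undercut. The buyer takes both offers only at nonpositive prices, which no seller would sustain. So one offer goes unused.

### 3.3 Outside Options

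Suppose the agent may choose only terms in an **admissible set** $X^\circ\subseteq X$ that is open, closed, and contains $(0,\dots,0)$. This covers intrinsic common agency, where he must contract with all principals or none. It also covers exclusive contracting and, when $X$ is finite, any feasibility constraint that permits autarky.

Intrinsic games with $n\ge2$ have a trivial equilibrium without trade, so it matters that the construction can avoid it. Call a non-null contract **safe** if its principal strictly prefers every admissible outcome containing it to every outcome without contracts.

**Corollary 2.** *A pure PBE exists for every admissible set. Suppose also that the agent strictly prefers some admissible outcome, made up of safe and null contracts, to every outcome without contracts. Then there is a pure PBE with trade.*

The baseline model of Feng (2026) has no outside option at all. There a nuisance suffices.

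**Corollary 3.** *Suppose there are no null contracts, menus must be nonempty, and the $u_i$ do not depend on fees. Then a pure PBE exists.*

## 4 Contracting with Externalities

Let fees be monetary transfers of either sign, and let
$$u_i=g_i(x,a)+f_i,\qquad f_i\in\mathbb R,$$
with $g_i$ continuous.

**Corollary 4.** *Every such game has a pure PBE, with or without an admissibility restriction.*

This is the bidding game of Bernheim and Whinston (1998) and Segal and Whinston (2003), with compact sets of trades. For instance, manufacturers offer nonlinear tariffs to a retailer, who then chooses prices and promotional effort. Each manufacturer's profit may depend on all quantities and on all of the retailer's choices. The corollary needs no concavity, no sign restriction on externalities, and no assumption about substitutes or complements.

The result also covers first-price package auctions. The agent is a seller with $V=0$, the terms $x_i$ are packages of finitely many items, admissible packages are disjoint, and $-f_i$ is a bid. Negative bids are never accepted and can be deleted. Hence, under complete information and suitable tie-breaking, the auction has a pure equilibrium even if bidders care in arbitrary ways about what their rivals win.

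## 5 Moral Hazard

Let $\Omega$ be a finite set of verifiable results, with probabilities $p(\omega\mid a)$ continuous in the hidden action $a\in A$. Principal $i$'s non-null terms form a compact set of payment schedules $x_i\in\mathbb R^\Omega$, and her null contract pays nothing. She receives a benefit $b_i(\omega)$. Payoffs before fees are
$$\sum_\omega p(\omega\mid a)\,w\Big(\sum_jx_j(\omega),\omega,a\Big)\qquad\text{and}\qquad\sum_\omega p(\omega\mid a)\big(b_i(\omega)-x_i(\omega)\big)$$
for the agent and principal $i$, respectively, with $w$ continuous.

The sets $X_i$ can impose limited liability or restrict different principals to different performance measures. Setting $b_i=0$ gives the nonexclusive insurance markets studied by Hellwig (1983), Bisin and Guaitoli (2004), and Attar and Chassagnon (2009).

**Corollary 5.** *A pure PBE exists in each of the following cases:*

1. *Each principal can impose a separable nuisance at no cost to herself, and $w$ is arbitrary.*
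2. *No nuisance is available, each principal can add any constant to her non-null schedules, and $w(c,\omega,a)=-\exp\{-r(c+d(\omega,a))\}$ with $r>0$ and $d$ continuous.*

Neither case requires the first-order approach to be valid. Neither restricts the number of results, actions, or principals.

## 6 Extensions to Private Information

### 6.1 Information Acquired after Signing

Consider the environment of Feng (2026) with general payoff interdependence. The agent has a type $t$ in a compact metric space $T$. Principal $i$ controls an allocation $y_i$ in a compact metric space $Y_i$, with a default $\underline y_i$ if she is rejected. All players have continuous payoffs in $(y,t)$.

Suppose principals contract before the agent learns $t$. A contract sells him the right to choose later from a nonempty closed subset of $Y_i$, in return for an upfront transfer that enters payoffs linearly. Each principal may offer a menu of such contracts.

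**Corollary 6.** *For every prior on $T$, this game has a PBE in which the menus and the contracts signed are deterministic.*

The agent may still randomize among optimal allocations after he learns $t$.

### 6.2 Information Held before Signing

Now let the agent know his type at the outset. The set $T$ is finite and the prior has full support. After his choices, a contractible signal is drawn from a finite set $\Omega$ according to a distribution $q_t$ that depends only on his type. The usual adverse-selection model is the case $|\Omega|=1$.

Terms and actions are as in Section 2. A non-null contract is now a pair $(x_i,\tau_i)$, where $\tau_i\in\mathbb R^\Omega$ is a signal-contingent transfer. The null contract has $\tau_i=0$. Payoffs are
$$V(x,a,t)-\sum_jq_t\cdot\tau_j\qquad\text{and}\qquad g_i(x,a,t)+q_t\cdot\tau_i,$$
with $V$ and $g_i$ continuous. In Definition 1, each type now optimizes, and principals take expectations over types.

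**Theorem 2.** *Fix $T$, the prior, and the beliefs $(q_t)_{t\in T}$. The following are equivalent:*

1. *No $q_t$ lies in the convex hull of $\{q_s:s\ne t\}$.*
2. *A pure PBE exists for every number of principals and every specification of terms, actions, and payoffs.*
3. *A pure-menu PBE exists for every $V$ when two sellers each have one good and maximize revenue; that is, when $n=2$, $X_i=\{0,1\}$, $g_i=0$, and there is no action.*

Condition 1 is the convex independence condition of Crémer and McLean (1988). It holds for generic beliefs when $|\Omega|\ge|T|$. Under it, side bets let principals post a separate menu, shields included, for each type. Theorem 1 then applies type by type. As usual, the bets must be large when beliefs are close to one another. If the condition fails, existence already fails in the simplest duopoly.

## 7 Conclusion

With symmetric information at signing and free disposal, common agency games have pure equilibria, whatever the externalities and hidden actions. The fixed point is found by adjusting fees, and unused contracts then take the place of randomization.

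The result has definite limits. Example 1 shows that each part of free disposal is needed, and Theorem 2 shows how much private information can be allowed. With several agents, pure equilibria can fail to exist even under complete information and transfers (Prat and Rustichini 2003).

Two questions remain. One is which natural forms of wealth effects allow existence without a separable fee. The other is when the agent's strategy can be both deterministic, as in Theorem 1, and consistent across menus, as in Proposition 1.

## Appendix A: Proofs for Constructing PBE

### A.1 Proof of Lemma 1

For necessity, let $o_i$ be one of the listed contracts, and suppose principal $i$ posts $\{\underline o_i,o_i\}$. The agent's optimal outcomes are exactly $R_i(o_i\mid M_{-i})$. The one he selects gives her at most $u_i(z^*)$, so $o_i$ is deterred.

For sufficiency, let $\sigma(M)=z^*$. At a profile $(M_i',M_{-i})$ with $M_i'\neq M_i$, let the agent choose a minimizer of $u_i$ on the compact set $B(M_i',M_{-i})$. At all other profiles, let him choose any optimal outcome.

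Consider a deviation $M_i'$. If the agent's maximal utility equals $v_i(\underline o_i\mid M_{-i})$, set $o_i=\underline o_i$. Otherwise let $o_i$ be principal $i$'s contract in any optimal outcome, so that $v_i(o_i\mid M_{-i})>v_i(\underline o_i\mid M_{-i})$. In both cases $o_i$ is deterred and $R_i(o_i\mid M_{-i})\subseteq B(M_i',M_{-i})$. The deviation therefore yields at most $u_i(z^*)$. ∎

### A.2 Proof of Proposition 1

Let $Z=\{(x,a):a\in A(x)\}$, a finite set. For a profile $f$ of fee schedules, let $U_f$ and $u_{i,f}$ be the payoffs on $Z$ when the fees are $f_j(x_j)$. Let $\underline u$ and $\bar u$ be lower and upper bounds on all $u_i$ over outcomes with fees at most $F$. Put $W=\bar u-\underline u+1$.

**The smoothed problem.** Take $\beta>2$ large enough that $|Z|e^{-\beta}<1/2$. Let $P$ be the distribution on $Z$ proportional to $\exp(\beta U_f)$, and define
$$p_i(y)=P(x_i=y),\qquad h_i(y)=\mathbb E_P[u_{i,f}\mid x_i=y].$$
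These are continuous in $f$.

Suppose $f_i(x_i)=F$. Replacing that contract by the null contract and taking any feasible action raises $U_f$ by at least $F-\Delta\ge1$. Each such point of $Z$ thus has probability at most $e^{-\beta}$, and
$$P\big(f_i(x_i)=F\big)\le|Z|e^{-\beta}. \tag{2}$$

For a payoff target $\pi_i\in[\underline u,\bar u+1]$, define
$$D_i=p_i(0)\big(h_i(0)-\pi_i\big)+\sum_{y\ne0}p_i(y)\big(h_i(y)-\pi_i\big)^+.$$
Consider the map
$$f_i(y)\mapsto \operatorname{proj}_{[0,F]}\big(f_i(y)+\pi_i-h_i(y)\big)\quad(y\neq0),$$
$$\pi_i\mapsto\operatorname{proj}_{[\underline u,\bar u+1]}\big(\pi_i+D_i+1/\beta\big),$$
where $\operatorname{proj}$ is the nearest-point projection. It is a continuous self-map of a compact box, so it has a fixed point by Brouwer's theorem. The fee coordinates of the fixed point give (1).

Each $\pi_i$ is interior at the fixed point. If $\pi_i=\underline u$, then $D_i\ge0$, and the map would raise $\pi_i$. If $\pi_i=\bar u+1$, then $h_i(y)\le\pi_i-1$ for all $y$, so (1) forces $f_i(y)=F$ for all $y\ne0$. Then (2) gives $p_i(0)>1/2$. Hence $D_i<-1/2$, and the map would lower $\pi_i$. It follows that
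$$D_i=-1/\beta.$$

This equation has three consequences. First, if $0\in S\subseteq X_i$, then $\sum_{y\in S}p_i(y)(h_i(y)-\pi_i)\le D_i<0$. Therefore
$$\mathbb E_P[u_{i,f}\mid x_i\in S]\le\pi_i\qquad\text{whenever }0\in S. \tag{3}$$

Second,
$$\mathbb E_P[u_{i,f}]-\pi_i=D_i-\sum_{y\ne0}p_i(y)\big(\pi_i-h_i(y)\big)^+.$$
By (1), only terms with $f_i(y)=F$ contribute to the sum. So (2) gives
$$\big|\mathbb E_P[u_{i,f}]-\pi_i\big|\le1/\beta+W|Z|e^{-\beta}. \tag{4}$$

Third, $p_i(0)(\pi_i-h_i(0))\ge1/\beta$, so $p_i(0)\ge1/(\beta W)$. Let $\gamma_i=\max_ZU_f-\max_{\{x_i=0\}}U_f$. Since $p_i(0)\le|Z|e^{-\beta\gamma_i}$,
$$0\le\gamma_i\le\beta^{-1}\log(\beta W|Z|). \tag{5}$$

**The limit.** Let $\beta\to\infty$ along a sequence on which $f$, $\pi$, and $P(\cdot\mid C)$ converge for every nonempty $C\subseteq Z$. From now on, $f$ and $\pi$ denote the limits. Write $\mu(\cdot\mid C)$ for the limit of $P(\cdot\mid C)$ and $\mathbb E[\,\cdot\mid C]$ for its expectation. Set $h_i(y)=\mathbb E[u_{i,f}\mid x_i=y]$.

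The chain rule passes to the limit:
$$\mu(C''\mid C)=\mu(C''\mid C')\,\mu(C'\mid C)\qquad\text{for }C''\subseteq C'\subseteq C,\ C'\ne\emptyset. \tag{6}$$
A point of $C$ that does not maximize $U_f$ on $C$ has vanishing conditional probability along the sequence. Together with (6), this gives
$$\mu(\cdot\mid C)=\mu\big(\cdot\mid\operatorname{argmax}_CU_f\big). \tag{7}$$

Conditions (1) and (3) also pass to the limit. By (4), $\pi_i=\mathbb E[u_{i,f}\mid Z]$. By (5), the maximum of $U_f$ on $\{x_i=0\}$ equals $\bar U:=\max_ZU_f$.

Let $M_i$ be the graph of $f_i$. Part (a) follows from the last observation. Part (b) holds with the distributions $\mu(\cdot\mid x_i=y)$: they are supported on responses by (7), and $h_i(0)\le\pi_i$ is (3) with $S=\{0\}$. It remains to construct an agent strategy that supports $M$ with payoffs $\pi$.

**The agent's strategy.** At any profile $M'$, the agent takes given terms only at their lowest available fee. Deleting the fees therefore maps $B(M')$ bijectively onto a subset $C(M')$ of $Z$. Let $\sigma(M')$ be the distribution on $B(M')$ that corresponds to $\mu(\cdot\mid C(M'))$. This strategy is optimal. By (7), it gives principal $i$ the payoff $\pi_i$ at $M$.

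Suppose $M_i'\subseteq M_i''$ for all $i$, and $\sigma(M'')$ gives positive probability to outcomes feasible at $M'$. Then $B(M')$ consists of the elements of $B(M'')$ that are feasible at $M'$. Luce's axiom follows from (6).

**Deviations.** Fix $i$ and a menu $M_i'$. For $y\in X_i$, let $w(y)$ be the maximum of $U_f$ on $\{x_i=y\}$, and let $C_y$ be the set of maximizers. Thus $w(y)\le\bar U=w(0)$.

Let $S$ be the set of principal $i$'s terms that occur in $B(M_i',M_{-i})$, and let $f'(y)$ be the fee at which $y\in S$ occurs. Separability of fees gives
$$C(M_i',M_{-i})=\bigcup_{y\in S}C_y.$$
Let $\bar U'$ be the agent's maximal utility after the deviation. The null contract is still available, so for every $y\in S$,
$$w(y)+f_i(y)-f'(y)=\bar U'\ge \bar U\ge w(y). \tag{8}$$
Hence $f'(y)\le f_i(y)$ on $S$. By (FD), the deviation yields at most $\mathbb E[u_{i,f}\mid\bigcup_{y\in S}C_y]$.

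Split $S$ into $S_0=\{y\in S:f'(y)=f_i(y)\}$ and $S_1=S\setminus S_0$.

- If $y\in S_1$, then $f_i(y)>f'(y)\ge0$. By (7) and (1), $\mathbb E[u_{i,f}\mid C_y]=h_i(y)\le\pi_i$.
- If $S_0\ne\emptyset$, then (8) gives $w(y)=\bar U'=\bar U$ on $S_0$. The null contract is then optimal, so $0\in S_0$. Moreover, $\bigcup_{y\in S_0}C_y$ is the set of maximizers of $U_f$ on $\{x_i\in S_0\}$. By (7) and (3), $\mathbb E[u_{i,f}\mid\bigcup_{y\in S_0}C_y]\le\pi_i$.

By (6), $\mathbb E[u_{i,f}\mid\bigcup_{y\in S}C_y]$ is a weighted average of these conditional expectations. It is therefore at most $\pi_i$. ∎

### A.3 Proof of Theorem 1

**Finite approximations.** Fix $F=\Delta+1$. For each positive integer $k$, choose a finite $1/k$-dense set $X_i^k\subseteq X_i$ containing $0$. For each $x\in\prod_iX_i^k$, choose a finite $1/k$-dense set $A^k(x)\subseteq A(x)$.

Apply Proposition 1 to this finite game, with the principals' utilities replaced by $-e^{-ku_i}$. Denote the resulting schedules and menus by $f_i^k$ and $M_i^k$. Write the equilibrium payoffs as $-e^{-kc_i^k}$. The numbers $c_i^k$ are uniformly bounded, because $u_i$ is bounded on outcomes with fees at most $F$.

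Under the equilibrium distribution, $\sum_ie^{-k(u_i-c_i^k)}$ has mean $n$. At some outcome $z^k$ in its support, this sum is at most $n$, and hence so is each summand. Thus $z^k$ is optimal for the agent in the $k$th game, and
$$u_i(z^k)\ge c_i^k-\frac{\log n}{k}\qquad\text{for every }i. \tag{9}$$

Let $y\in X_i^k$ satisfy $y=0$ or $f_i^k(y)>0$. By Proposition 1(b), some distribution over the responses to $(y,f_i^k(y))$ in the $k$th game gives $e^{-ku_i}$ a mean of at least $e^{-kc_i^k}$. So one of these responses, denoted $z_i^k(y)$, satisfies
$$u_i\big(z_i^k(y)\big)\le c_i^k. \tag{10}$$

**The limit.** The contracts with fees at most $F$ form a compact metric space. Its nonempty compact subsets therefore form a compact space under the Hausdorff metric. Pass to a subsequence on which $M_i^k\to M_i$, $c_i^k\to c_i$, and $z^k\to z^*$. Each $M_i$ is a menu, and (9) gives
$$u_i(z^*)\ge c_i. \tag{11}$$

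I claim that limits of responses are responses. Suppose $o_i^k\to o_i$, that $\hat z^k$ is a response to $o_i^k$ in the $k$th game, and that $\hat z^k\to\hat z$. The rivals' contracts in $\hat z$ belong to $M_{-i}$. Its action is feasible because $A(\cdot)$ has a closed graph.

Take any competing outcome $(o_i,o_{-i}',a')$ with $o_j'\in M_j$ for $j\ne i$. Choose contracts in $M_j^k$ converging to $o_j'$. Continuity of $A(\cdot)$ and density of the grids provide actions that are feasible with these contracts and $o_i^k$ in the $k$th game, and that converge to $a'$. The agent weakly prefers $\hat z^k$ to the resulting outcomes. By continuity, $U(\hat z)\ge U(o_i,o_{-i}',a')$, so $\hat z\in R_i(o_i\mid M_{-i})$.

The same argument, with all $n$ contracts free to vary, shows that $z^*\in B(M)$.

**The null contract and property (i).** Let $\hat z$ be a limit point of $z_i^k(0)$. It is a response to $\underline o_i$. By (10) and (11), $u_i(\hat z)\le c_i\le u_i(z^*)$, so the null contract is deterred. Proposition 1(a) gives $U(z_i^k(0))=U(z^k)$, and (i) follows in the limit.

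**Property (ii).** Fix a non-null contract $(y,\varphi)$ of principal $i$. Choose $y^k\in X_i^k$ converging to $y$. Along a further subsequence, $f_i^k(y^k)\to\varphi'$ for some $\varphi'$, and $(y,\varphi')\in M_i$. If $\varphi'\le\varphi$, the contract is available at a weakly lower fee.

Otherwise $\varphi'>\varphi\ge0$, so $f_i^k(y^k)>0$ for large $k$. A limit point of $z_i^k(y^k)$ is then a response to $(y,\varphi')$ that gives principal $i$ at most $c_i$. Lower its fee from $\varphi'$ to $\varphi$. The result is a response to $(y,\varphi)$, and by (FD) it still gives her at most $c_i\le u_i(z^*)$. Hence $(y,\varphi)$ is deterred.

**Equilibrium.** Suppose $v_i(o_i\mid M_{-i})>v_i(\underline o_i\mid M_{-i})$. By (i), the right side is the agent's maximal utility at $M$. So $o_i$ cannot be available on $M_i$ at a weakly lower fee. By (ii), it is deterred. Lemma 1 now yields a pure PBE. ∎

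## Appendix B: Proofs of the Corollaries

**Corollary 1.** Suppose such an outcome $z$ exists. Each of its non-null contracts gives its principal more than $u_i(z^*)$ under every response, so none is deterred. By Theorem 1(ii), all of them are available at weakly lower fees. Then $U(z^*)\ge U(z)$, a contradiction. ∎

**Corollary 2.** Extend the game to inadmissible $x$ as follows. Set $A(x)=A$. Let $V$ be a constant below its minimum over admissible outcomes. Let $u_i$ be a constant above its maximum over outcomes without contracts. Since $X^\circ$ is open and closed, the extended game satisfies the assumptions of Section 2.

Fees are nonnegative and rejecting everyone is always possible. So an inadmissible outcome is never optimal, at any menu profile. The PBE from Theorem 1 is therefore a PBE of the restricted game.

If its outcome had no contracts, no safe contract would be deterred. By (ii), every safe contract would be available at a weakly lower fee. Under the additional hypothesis, the agent could then do strictly better than $z^*$, a contradiction. ∎

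**Corollary 3.** Fix $L>\Delta$ and a point $y_i\in X_i$ for each $i$. Adjoin to $X_i$ an isolated point $0$ that duplicates $y_i$, and add $L$ to $V$ for each $i$ with $x_i\ne0$. Apply Theorem 1 to this auxiliary game. Every non-null contract with zero fee has indirect utility at least $v_i(\underline o_i\mid M_{-i})+L-\Delta$. By Lemma 1, it is deterred.

Return to the original game, replacing the null contract on each menu by $(y_i,L)$. The agent's utility from every outcome is its auxiliary value minus $nL$, so his optimal choices and responses carry over. A principal's own fee affects neither her payoff nor the rest of the response. Hence every contract is deterred. The agent strategy from the proof of Lemma 1 then gives a pure PBE. ∎

**Corollary 4.** Choose $L>\max g_i-\min g_i$ for all $i$, and first restrict fees to be at least $-L$. Measure the fee of each non-null contract from $-L$. This adds $L$ to $V$ for each non-null contract and subtracts $L$ from that principal's $g_i$. The resulting game fits Section 2, because $0$ is isolated in $X_i$. It has a pure PBE by Theorem 1 or Corollary 2.

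By withdrawing, principal $i$ secures at least $\min g_i$. A contract with a fee below $-L$ gives her less than that under any response. The proof of Lemma 1 applies unchanged with real fees and with admissibility restrictions, setting $v_i=-\infty$ for contracts that belong to no admissible outcome. Its conditions hold, so the same menus and outcome form a pure PBE with unrestricted fees. ∎

**Corollary 5.** Case 1 is Theorem 1. In case 2, treat the added constant as $-f_i$. The agent ranks outcomes by his certainty equivalent,
$$-\frac1r\log\sum_\omega p(\omega\mid a)\exp\Big\{-r\Big(\sum_jx_j(\omega)+d(\omega,a)\Big)\Big\}-\sum_jf_j.$$
Corollary 4 applies. ∎

**Corollary 6.** Let $X_i$ consist of the nonempty closed subsets of $Y_i$, with the Hausdorff metric, together with an isolated point $0$ representing $\{\underline y_i\}$. Let $A$ be the set of probability measures on $T\times\prod_iY_i$ whose marginal on $T$ is the prior. It is compact in the Wasserstein metric. Let $A(x)$ be the nonempty closed set of those measures concentrated on $T\times\prod_ix_i$.

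Moving each $y_i$ to a measurably chosen nearest point of $x_i'$ maps $A(x)$ into $A(x')$. This moves each coordinate by at most the Hausdorff distance between $x_i$ and $x_i'$, so $A(\cdot)$ is continuous. Expected payoffs are continuous on $A$, and Corollary 4 applies.

An optimal element of $A(x)$ prescribes optimal allocations for almost every type. Redefining it on the remaining types makes it optimal for every type and changes no expected payoff. ∎

## Appendix C: Proof of Theorem 2

Statement 2 clearly implies statement 3.

**Statement 1 implies statement 2.** For each $t$, apply Corollary 4 to the game in which the type is known to be $t$. Denote its equilibrium menus by $M^t$, its outcome by $z^t$, and the principals' payoffs by $\pi_i^t$. Let $H$ bound the absolute values of all fees on these menus. Let $\Delta$ be the range of $V$ over all its arguments.

Strictly separate $q_t$ from the convex hull of the other beliefs. After adding a constant and rescaling, this gives a bet $\xi_t\in\mathbb R^\Omega$ with
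$$q_t\cdot \xi_t=0,\qquad q_s\cdot \xi_t>\Delta+H\quad\text{for }s\ne t.$$
Let $M_i$ consist of the null contract and all contracts $(x_i,f_i\mathbf 1+\xi_t)$ with $t\in T$ and $(x_i,f_i)\in M_i^t\setminus\{\underline o_i\}$. This set is compact.

For type $s$, a contract built for $t\ne s$ has an expected fee above $\Delta$. Dropping it strictly raises his utility, whatever other contracts he holds. A contract built for $s$ has expected fee $f_i$. So type $s$ effectively faces $M_j^s$ from every principal $j$ who has not deviated. On the path, let him choose the outcome corresponding to $z^s$.

Suppose principal $i$ deviates to $M_i'$. Replacing each $\tau_i$ by $q_s\cdot\tau_i$ turns $M_i'$ into a menu of the game with known type $s$. Since $M^s$ is an equilibrium of that game, type $s$ has an optimal choice that gives principal $i$ at most $\pi_i^s$. Let each type select an optimal outcome that minimizes her payoff. The deviation is then unprofitable type by type. At all other profiles, let each type choose any optimal outcome. This is a pure PBE.

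**Statement 3 implies statement 1.** Suppose $q_{t_0}$ is a convex combination of the other beliefs, and let $\lambda\in(0,1)$ be the prior probability of $t_0$. Make $t_0$ a *shopper*, with $V=\max\{x_1,x_2\}$. Make every other type *loyal*, with $V=x_1$. Suppose there is a pure-menu PBE.

Let $p_i(t)$ be the lowest expected fee for type $t$ among seller $i$'s non-null contracts, with $p_i(t)=\infty$ if there are none. The hypothesis on $q_{t_0}$ implies
$$\min_{t\ne t_0}p_1(t)\le p_1(t_0). \tag{12}$$
Let $r_i$ be the shopper's expected payment to seller $i$, and put $m=\min\{1,p_1(t_0)\}$. The shopper can secure utility $1-m$, and his gross value is at most $1$. Hence $r_1+r_2\le m$.

Loyal types pay seller 2 at most zero, so her profit is at most $\lambda r_2$. If $m>0$, any flat price $c\in(0,m)$ earns her $\lambda c$. If $m\le0$, withdrawing earns her $0\ge\lambda m$. In either case equilibrium requires $r_2\ge m$, and so $r_1\le0$.

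Each loyal type pays seller 1 at most $1$, so her profit is at most $1-\lambda$. Any flat price $c\in(0,1)$ earns her at least $(1-\lambda)c$. Her profit is therefore exactly $1-\lambda$, and every loyal type pays her $1$. Thus $p_1(t)=1$ for all $t\ne t_0$.

By (12), $p_1(t_0)\ge1$. Hence $m=1$ and $r_2\ge1$, which requires $p_2(t_0)\ge1$. But then a flat price $c\in(1-\lambda,1)$ lets seller 1 sell to every type and earn $c>1-\lambda$. This contradicts equilibrium, so statement 3 fails. ∎
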